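\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,booktabs,tabularx}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lq}{\mathcal{L}^q_+}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Po}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\FAC}{\mathsf{FAC}}
\DeclareMathOperator{\FLip}{FLip}
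\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\elimsup}{ess\,lim\,sup}

\begin{document}

\title[Asymmetric metric measure spaces without reversibility]
{Asymmetric metric measure spaces without reversibility:\\ identification of gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymmetric metric space; upper gradient; Cheeger energy; Sobolev space; Finsler manifold.}
\subjclass[2020]{Primary 46E36, Secondary 49Q20, 53C60}

\begin{abstract}
Krist\'aly--Ohta--Zhao proved that four notions of forward gradient coincide on asymmetric metric measure spaces, under restrictions on the reversibility, the measure and the exponent. We determine what happens without these restrictions. On every asymmetric extended Polish space with a $\sigma$-finite measure, the three notions defined through curves coincide for all $q\in(1,\infty)$. For all $q\in[1,\infty)$, a function has a relaxed gradient if and only if it has a weak upper gradient and satisfies a one-sided boundary condition, and then all four gradients agree. The boundary condition is void for finite measures and under mild local finiteness conditions. It cannot be omitted on any Finsler manifold of dimension at least two that is forward but not backward complete.
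\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When going from $x$ to $y$ is cheaper than coming back, the natural gradient of a function bounds its increase along a curve and says little about its decrease. A standard example is the Funk metric on the unit ball $\mathbb B^n$. There the boundary sphere cannot be reached by curves of finite length, but such curves can start from it. In the Wasserstein space over the Funk ball, the ratio $d(x,y)/d(y,x)$, whose supremum is called the reversibility, is not even locally bounded.

For symmetric distances there are four standard definitions of the modulus of the gradient. One may use test plans, relax the slopes of Lipschitz functions, relax upper gradients (Cheeger \cite{Ch}), or use the modulus of curve families (Shanmugalingam \cite{Sh}). Ambrosio--Gigli--Savar\'e \cite{AGS4,AGS2} proved their equivalence for $q>1$. Later work includes Ambrosio--Di Marino--Savar\'e \cite{ADS} on the duality between plans and modulus, Savar\'e \cite{Sa} on extended distances, and Eriksson-Bique \cite{EB} and Ambrosio--Ikonen--Lu\v ci\'c--Pasqualetto \cite{AILP}, who also treat $q=1$.

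Krist\'aly--Ohta--Zhao \cite{KOZ} introduced forward versions of the four gradients for asymmetric distances. By means of the $q$-heat flow, they proved in \cite[Theorems 4.27, 5.8]{KOZ} that if one of them exists for $f\in L^q(X,\m)$, then all of them do and
\begin{equation}\label{eq:four}
|D^+f|_{w,q}=|D^+f|_{*,q}=|D^+f|_{C,q}=|D^+f|_{S,q}\quad\text{$\m$-a.e.}
\end{equation}
Their theorem has the following hypotheses.
\begin{enumerate}[\ \ (H1)]
\item The reversibility of every forward ball is finite.
\item Either the reversibility of $X$ is finite and $\m$ satisfies a growth condition (Assumption~\ref{ass:V} below), or $\m[X]<\infty$, $X$ is geodesic and compact sets have finite diameter.
\item $q>1$, and $q\ge2$ if $\m[X]=\infty$.
\end{enumerate}

The aim of this article is to settle the identification problem with all three hypotheses deleted. We keep only the topological axioms of \cite{KOZ} and a weakened form of forward completeness (Definition~\ref{df:space}). The measure is any $\sigma$-finite Borel measure.

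We first show that $|D^+f|_{w,q}$, $|D^+f|_{C,q}$ and $|D^+f|_{S,q}$ always coincide when $q>1$ (Theorem~\ref{th:WS}). For $q=1$ this holds under Assumption~\ref{ass:V}, and it is false for general $\sigma$-finite measures (Example~\ref{ex:q=1}).

We then turn to the relaxed gradient $|D^+f|_{*,q}$. Here there is an obstruction: a forward Lipschitz function in $L^q$ cannot be large at a point that is cheaply reached from a set of infinite measure. This leads to a one-sided Dirichlet condition, which we call \emph{vanishing at the boundary} (Definition~\ref{df:bdry}). Our main result (Theorem~\ref{th:main}) says that this is the only obstruction:
\begin{quote}
\emph{For every $q\in[1,\infty)$, a function $f\in L^q(X,\m)$ has a relaxed ascending $q$-gradient if and only if it has a weak forward upper gradient in $L^q(X,\m)$ and vanishes at the boundary. In this case \eqref{eq:four} holds.}
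\end{quote}
Every function vanishes at the boundary if $\m[X]<\infty$, or more generally under either condition of Corollary~\ref{cr:void}. These conditions cover both cases of (H2). Thus we recover \eqref{eq:four} in the setting of \cite{KOZ} for all $q\ge1$. We also obtain it for every finite measure on the Wasserstein space over the Funk ball, a space singled out in \cite{KOZ} as lying outside that theory.

The boundary condition matters even in smooth spaces. On a forward complete Finsler manifold of dimension at least two, the four notions agree for all smooth measures exactly when the manifold is also backward complete (Theorem~\ref{th:Finsler}). Finally, we show that the two-sided variant of \eqref{eq:four} stated in \cite[Corollary 4.28, Remark 5.9]{KOZ} does not hold in general (Example~\ref{ex:two}). The table summarizes the positive results; none of them assumes anything on the reversibility.

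\begin{center}\small
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}p{0.58\textwidth}X}
\toprule
\textbf{Result}&\textbf{Condition on the $\sigma$-finite measure}\\
\midrule
The gradients $w$, $C$, $S$ coincide, $q>1$&None\\
The gradients $w$, $C$, $S$ coincide, $q=1$&Assumption~\ref{ass:V}\\
Domain and value of the relaxed gradient, $q\ge1$&None\\
All four notions coincide for every $f$, $q\ge1$&Finite, or as in Corollary~\ref{cr:void}\\
\bottomrule
\end{tabularx}
\end{center}

Our proofs do not use the heat flow. They rest on two ideas from the symmetric theory: the duality and reparametrization arguments of \cite{ADS}, and Eriksson-Bique's approximation by discrete chains with a coercive weight \cite{EB}. We combine these with a compactness lemma for curves that are merely left-continuous, and with an analysis of chains that start or end near the boundary. Left-continuous curves also appear in the Lorentzian calculus of Beran et al.\ \cite{B+}. In that setting, Braun--Gigli--McCann--Vincini \cite{BGMV} have identified weak and relaxed subslopes for finite measures.

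\section{Preliminaries}

\subsection{Asymmetric extended Polish spaces}

Let $d:X\times X\to[0,\infty]$ satisfy the triangle inequality and vanish exactly on the diagonal. A sequence $(x_i)$ is \emph{forward} (resp., \emph{backward}) \emph{Cauchy} if $\sup_{j\ge i}d(x_i,x_j)\to0$ (resp., $\sup_{j\ge i}d(x_j,x_i)\to0$). For a point or a set $K$, we write $B^+_K(r):=\{d(K,\cdot)<r\}$ and $B^-_K(r):=\{d(\cdot,K)<r\}$.

\begin{definition}[Asymmetric extended Polish spaces]\label{df:space}
We call $(X,\tau,d)$ an \emph{asymmetric extended Polish space} if the following hold.
\begin{enumerate}[(1)]
\item $\tau$ is a Polish topology and $d$ is $(\tau\times\tau)$-lower semi-continuous.
\item If $d(x_i,x)\to0$, then $x_i\to x$ in $\tau$.
\item Every forward Cauchy sequence converges in $\tau$.
\end{enumerate}
\end{definition}

Every forward extended Polish space in the sense of \cite[Definition 2.10]{KOZ} has these properties. Unlike that class, ours is stable under passing to Wasserstein spaces.

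\begin{example}[Wasserstein spaces]
Let $(X,\tau,d)$ be as above and $r\in[1,\infty)$. Then $(\Po(X),W_r)$ with the weak topology is again an asymmetric extended Polish space. Indeed, since $d$ is lower semi-continuous, optimal couplings exist and $W_r$ is a lower semi-continuous asymmetric extended metric (see \cite[Chapters 4, 6]{Vi}).

If $\sum_iW_r(\mu_i,\mu)<\infty$, then gluing optimal couplings gives random points $Z_i,Z$ with laws $\mu_i,\mu$ and $d(Z_i,Z)\to0$ almost surely. Hence $\mu_i\to\mu$ weakly, and (2) follows by passing to subsequences. Similarly, $\sum_iW_r(\mu_i,\mu_{i+1})<\infty$ gives $\sum_id(Z_i,Z_{i+1})<\infty$ almost surely, so $(\mu_i)$ converges weakly. A forward Cauchy sequence is therefore relatively compact. By lower semi-continuity any two of its limit points are at distance zero, which proves (3).
\end{example}

From now on, $(X,\tau,d)$ is an asymmetric extended Polish space, $\m$ is a $\sigma$-finite Borel measure, $q\in[1,\infty)$, and $p\in(1,\infty]$ is the conjugate exponent. Topological notions refer to $\tau$. We denote by $\Lq(\m)$ the set of Borel functions $h:X\to[0,\infty]$ with $\int h^q\dd\m<\infty$. The following condition from \cite{KOZ} is assumed only where stated.

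\begin{assumption}\label{ass:V}
There is a Borel forward Lipschitz function $V\ge0$, bounded on compact sets, such that $\int_X\mathrm e^{-V^2}\dd\m\le1$.
\end{assumption}

Here $u:X\to\R$ is \emph{forward Lipschitz} if $u(y)-u(x)\le Cd(x,y)$ for some $C>0$ and all $x,y$. The infimum of such $C$ is denoted by $\FLip(u)$.

\subsection{Curves and slopes}

A \emph{curve} is a map $\gamma$ from a bounded interval $I$ to $X$ such that $d(\gamma_s,\gamma_t)\le\int_s^tw$ for some $w\in L^1(I)$ and all $s\le t$. We write $\gamma\in\FAC^p(I;X)$ if $w\in L^p(I)$ can be chosen. By Definition~\ref{df:space}(2), curves are left-continuous. The speed $|\gamma'_+|(t):=\lim_{s\downarrow t}d(\gamma_t,\gamma_s)/(s-t)$ exists a.e.\ and is the least admissible $w$ (see \cite[Proposition 2.2]{RMS}, \cite[\S2.2]{KOZ}). We set $\int_\gamma g:=\int_Ig(\gamma_t)|\gamma'_+|(t)\dd t$, with $0\cdot\infty=0$. A nonconstant curve can be reparametrized with constant speed without changing these integrals.

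A family of curves is \emph{$\Mod_q$-negligible} if some $h\in\Lq(\m)$ has $\int_\gamma h=\infty$ for all its members. This is equivalent to having zero $q$-modulus (Fuglede \cite{Fu}).

We will use the following consequence of Lebesgue's theorem on monotone functions. Let $J\subset[a,b]$ have full measure and contain $a,b$. Suppose that $\phi:J\to\R$ satisfies $\phi(t)-\phi(s)\le\int_s^tw$ for all $s<t$ in $J$, where $w\in L^1$. Then the derivative $\phi'$ along $J$ exists a.e., and
\begin{equation}\label{eq:1D}
\phi'\le w\ \text{ a.e.},\qquad\phi(b)-\phi(a)\le\int_a^b\phi'\dd t.
\end{equation}

The \emph{ascending slope} of $u:X\to\R$ is
\[
|D^+u|(x):=\lim_{r\downarrow0}\ \sup_{0<d(x,y)<r}\frac{[u(y)-u(x)]^+}{d(x,y)},
\]
where $\sup\emptyset:=0$. It is subadditive and positively homogeneous in $u$. If $u$ is Borel, then $|D^+u|$ is universally measurable, because the strict superlevel sets of the supremum are projections of Borel sets.

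\begin{lemma}\label{lm:slope}
Let $u,u_1,\dots,u_k$ be Borel and forward Lipschitz.
\begin{enumerate}[{\rm(i)}]
\item $u(\gamma_1)-u(\gamma_0)\le\int_\gamma|D^+u|$ for every curve $\gamma:[0,1]\to X$.
\item If $z$ is obtained from $u_1,\dots,u_k$ by finitely many maxima and minima, then $z$ is forward Lipschitz and $|D^+z|(x)\le\max\{|D^+u_j|(x)\mid u_j(x)=z(x)\}$.
\item If $T:\R\to\R$ is non-decreasing and $1$-Lipschitz, then $|D^+T(u)|\le|D^+u|$. Moreover, $|D^+T(u)|(x)=0$ if $T$ is constant near $u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:1D} to $\phi=u\circ\gamma$ and note that $\phi'\le|D^+u|(\gamma)|\gamma'_+|$ wherever both derivatives exist.

In (ii) it suffices to treat two functions. If $z=\min\{u_1,u_2\}$ and $z(x)=u_1(x)$, then $z(y)-z(x)\le u_1(y)-u_1(x)$. If $z=\max\{u_1,u_2\}$, then $[z(y)-z(x)]^+=\max_j[u_j(y)-z(x)]^+$, and a term with $u_j(x)<z(x)$ vanishes when $d(x,y)$ is small.

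Assertion (iii) follows from $T(u(y))-T(u(x))\le[u(y)-u(x)]^+$ and $T(u(y))\le T(u(x)+Cd(x,y))$.
\end{proof}

We write $T_\kappa(a):=[a-\kappa]^+-[-a-\kappa]^+$ for $\kappa>0$.

\subsection{The four gradients}

Fix an exponent $\theta\in[1,\infty)$. The definitions in \cite{KOZ} correspond to $\theta=q$; the choice $\theta=2$ is the relevant one for the heat flow. Elements of $L^\theta(X,\m)$ are represented by real-valued Borel functions.

A \emph{test plan} is a probability measure $\eta$ on $\FAC^p([0,1];X)$, with the $\sigma$-algebra generated by the evaluation maps $e_t$, such that $(e_t)_\sharp\eta\le C\m$ for some $C$ and all $t$. By left-continuity, $\gamma_t$ and $|\gamma'_+|(t)$ are jointly measurable in $(t,\gamma)$. A \emph{strong upper gradient} of $u$ is a function $g\ge0$ such that $u(\gamma_1)-u(\gamma_0)\le\int_\gamma g$ for every curve on $[0,1]$.

\begin{definition}[Gradients]\label{df:grad}
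Let $f\in L^\theta(X,\m)$ and $G\in\Lq(\m)$.
\begin{enumerate}[(1)]
\item $G$ is a \emph{weak forward upper gradient}, written $G\in\G_w(f)$, if for every test plan $\eta$ we have $f(\gamma_1)-f(\gamma_0)\le\int_\gamma G$ for $\eta$-a.e.\ $\gamma$.
\item $G$ is a \emph{relaxed ascending $q$-gradient}, written $G\in\G_*(f)$, if there are Borel forward Lipschitz functions $f_i\to f$ in $L^\theta$ such that $|D^+f_i|$ converges weakly in $L^q$ to some $\widetilde G\le G$.
\item $G$ is a \emph{relaxed forward $q$-upper gradient}, written $G\in\G_C(f)$, if there are functions $f_i\to f$ in $L^\theta$ with strong upper gradients converging weakly in $L^q$ to some $\widetilde G\le G$.
\item $G$ is a \emph{forward $q$-upper gradient}, written $G\in\G_S(f)$, if there is $\tilde f:X\to[-\infty,\infty]$, equal to $f$ a.e., such that $\int_\gamma G<\infty$ and $\tilde f(\gamma_1)\le\tilde f(\gamma_0)+\int_\gamma G$ for $\Mod_q$-a.e.\ curve on $[0,1]$.
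\end{enumerate}
The $\m$-a.e.\ least elements of these classes, when they exist, are denoted by $|D^+f|_{w,q}$, $|D^+f|_{*,q}$, $|D^+f|_{C,q}$ and $|D^+f|_{S,q}$.
\end{definition}

None of these conditions changes when $f$ or $G$ is modified on a null set.

\begin{remark}
In \cite{KOZ}, the bound $(e_t)_\sharp\eta\le C\m$ is required only on each sublevel of $V$. Since $V$ is bounded along every curve on $[0,1]$, such a plan is exhausted by restrictions that are multiples of test plans in our sense. Hence the two definitions of $\G_w(f)$ agree in the setting of \cite{KOZ}.
\end{remark}

\begin{lemma}\label{lm:control}
We have $G\in\G_S(f)$ if and only if there is $h\in\Lq(\m)$ such that
\begin{equation}\label{eq:control}
f(\gamma_1)-f(\gamma_0)\le\int_\gamma G\quad\text{for all curves with }\ h(\gamma_0)+h(\gamma_1)+\int_\gamma h<\infty.
\end{equation}
\end{lemma}

We call such an $h$ a \emph{control function} for $(f,G)$. It may be enlarged, so we always assume $h\ge G$.

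\begin{proof}
If $G\in\G_S(f)$, take $h$ with infinite integral on the exceptional curves, and set it equal to $\infty$ on a Borel null set containing $\{\tilde f\ne f\}$. Conversely, given $h$, define
\[
\tilde f(y):=\inf\Bigl\{f(\gamma_0)+\int_\gamma G\ \Big|\ \gamma_1=y,\ h(\gamma_0)+\int_\gamma h<\infty\Bigr\},
\]
where constant curves are allowed and $\inf\emptyset=\infty$. Then $\tilde f=f$ on $\{h<\infty\}$ by \eqref{eq:control}. Concatenation of curves gives
\begin{equation}\label{eq:rep}
\tilde f(\gamma_1)\le\tilde f(\gamma_0)+\int_\gamma G\quad\text{whenever }\int_\gamma h<\infty,
\end{equation}
which completes the proof.
\end{proof}

\begin{proposition}\label{pr:easy}
We have $\G_*(f)\subset\G_C(f)=\G_S(f)\subset\G_w(f)$. If $\G_S(f)$ is nonempty, then it has an $\m$-a.e.\ least element.
\end{proposition}

\begin{proof}
The first inclusion follows from Lemma~\ref{lm:slope}(i).

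Let $G\in\G_C(f)$. By Mazur's lemma and passage to a subsequence, there are $f_i\to f$ a.e.\ with strong upper gradients $G+a_i$, where $a_i\in\Lq(\m)$ and $\sum_i\|a_i\|_{L^q}<\infty$. Let $h:=G+\sum_ia_i$, redefined as $\infty$ on a Borel null set outside which $f_i\to f$. If $\int_\gamma h<\infty$, then $\int_\gamma a_i\to0$. So $h$ is a control function and $G\in\G_S(f)$.

Let $G\in\G_S(f)$ have the control function $h$. By \eqref{eq:rep}, $G+h/i$ is a strong upper gradient of the truncation of $\tilde f$ at $\pm i$, so $G\in\G_C(f)$. For a test plan $\eta$, we have $\iint h^q(\gamma_t)\dd t\dd\eta<\infty$. Hence $\int_\gamma h<\infty$ for $\eta$-a.e.\ $\gamma$ by H\"older's inequality. Also $h(\gamma_0)+h(\gamma_1)<\infty$ for $\eta$-a.e.\ $\gamma$. Thus $G\in\G_w(f)$.

Finally, let $G_1,G_2\in\G_S(f)$ have a common control function $h$, and let $\gamma$ be a nonconstant curve as in \eqref{eq:control}, of constant speed. Applying \eqref{eq:1D} to $f\circ\gamma$ on $J=\{t\mid h(\gamma_t)<\infty\}$, we obtain \eqref{eq:control} for $\min\{G_1,G_2\}$. Hence there is a non-increasing sequence $G_i\in\G_S(f)$ minimizing the $L^q$-norm. A weighted sum of their control functions is a control function for $\lim_iG_i$, by dominated convergence. This limit has the least norm, so it is the least element by stability under minima.
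\end{proof}

\section{Weak upper gradients and upper gradients}

\subsection{Compactness of curves}

Curves need not be continuous, so the Arzel\`a--Ascoli theorem is unavailable. In the spirit of Lisini \cite{Li}, we use a weaker convergence. For a Borel map $\sigma:(0,1)\to X$, let $\nu_\sigma\in\Po([0,1]\times X)$ be the image of $\Leb^1|_{(0,1)}$ under $t\mapsto(t,\sigma(t))$.

\begin{lemma}\label{lm:limit}
Let $\sigma_n:[0,1]\to X$ be Borel maps with
\begin{equation}\label{eq:almost}
d\bigl(\sigma_n(s),\sigma_n(t)\bigr)\le L_n(t-s)+\delta_n\quad\text{for all }s\le t,
\end{equation}
where $L_n\to L<\infty$ and $\delta_n\to0$. If $\nu_{\sigma_n}\to\nu$ weakly, then $\nu=\nu_\gamma$ for a curve $\gamma:(0,1]\to X$ with $|\gamma'_+|\le L$. If $\sigma_n(1)\to y$, then $\gamma_1=y$. If $\sigma_n(0)\to x$, then $\gamma_0:=x$ extends $\gamma$ to a curve on $[0,1]$.
\end{lemma}

\begin{proof}
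Let $S\subset[0,1]\times X$ be the set of limits of convergent sequences $(t_n,\sigma_n(t_n))_{n\ge1}$. It is closed and contains $\supp\nu$. In particular its projection to $[0,1]$ is dense. The lower semi-continuity of $d$ gives
\begin{equation}\label{eq:S}
d(x,y)\le L(t-s)\quad\text{for }(s,x),(t,y)\in S,\ s<t.
\end{equation}
Given $t\in(0,1]$, choose $(s_i,x_i)\in S$ with $s_i$ strictly increasing to $t$. By \eqref{eq:S}, $(x_i)$ is forward Cauchy. It converges to a point $\gamma_t$, and $(t,\gamma_t)\in S$. If $(t,y)\in S$, then $d(x_i,y)\to0$, so $y=\gamma_t$ by Definition~\ref{df:space}(2). Thus $S\cap\{t>0\}$ is the graph of $\gamma$. All the assertions follow from this and \eqref{eq:S}.
\end{proof}

Let $\m'$ be a finite measure, and consider finitely many Borel functions that are finite $\m'$-a.e. Lusin's theorem provides increasing compact sets $K_j$, $j\ge1$, with $\m'[X\setminus K_j]\le2^{-j}$, on which these functions are finite and continuous. We call
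\[
\psi:=1+\sum_{j\ge1}\one_{X\setminus K_j}\in\Lq(\m')
\]
a \emph{weight adapted} to them. Note that $\{\psi\le j\}=K_j$, so $\psi$ is lower semi-continuous.

\begin{lemma}\label{lm:tight}
Suppose $\int_0^1\min\{\psi(\sigma_n),n\}\dd t\le C$ for all $n$. Then a subsequence of $(\nu_{\sigma_n})$ converges weakly to some $\nu$. Along it, $\int\Phi\dd\nu_{\sigma_n}\to\int\Phi\dd\nu$ for every bounded Borel function $\Phi$ that is continuous on each $[0,1]\times K_j$.
\end{lemma}

\begin{proof}
The open set $[0,1]\times(X\setminus K_j)$ has $\nu_{\sigma_n}$-measure at most $C/j$ for $n\ge j$. This implies tightness, and the same bound for $\nu$. For the last assertion, replace $\Phi$ with a continuous extension of $\Phi|_{[0,1]\times K_j}$ having the same bound, and let $j\to\infty$.
\end{proof}

Let $\Omega$ be the set of pairs $\omega=(\gamma,L)$, where $L\in(0,\infty)$ and $\gamma:[0,1]\to X$ is a curve with $|\gamma'_+|\le L$. By left-continuity and Lemma~\ref{lm:limit}, the map $\omega\mapsto(L,\gamma_0,\gamma_1,\nu_\gamma)$ identifies $\Omega$ with a closed subset of $(0,\infty)\times X^2\times\Po([0,1]\times X)$. Thus $\Omega$ is a Polish space. The map $(\omega,t)\mapsto\gamma_t$ is Borel, since $\varphi(\gamma_t)=\lim_nn\int_{[t-1/n]^+}^t\varphi(\gamma_s)\dd s$ for $t>0$ and $\varphi\in C_b(X)$. The measure
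\[
\mu_\omega:=\delta_{\gamma_0}+\delta_{\gamma_1}+\gamma_\sharp\Leb^1|_{[0,1]}
\]
depends continuously on $\omega$.

\subsection{Identification of weak upper and upper gradients}

Given $f$ and $G\in\Lq(\m)$, consider the Borel set
\[
\Omega_{f,G}:=\Bigl\{\omega\in\Omega\ \Big|\ f(\gamma_1)-f(\gamma_0)>L\int_0^1G(\gamma_t)\dd t\Bigr\}.
\]
The next lemma adapts the reparametrization method of \cite{ADS}.

\begin{lemma}\label{lm:noplan}
If $G\in\G_w(f)$, then there is no probability measure $\pi$ on $\Omega_{f,G}$ such that $\int\mu_\omega\dd\pi=b\m$ with $b\in L^p(X,\m)$.
\end{lemma}

\begin{proof}
Suppose that $\pi$ exists. Take $b\ge0$ Borel and finite everywhere, and bounded if $p=\infty$. Note that $\int b\dd\m=3$. Choose $k$ such that the restriction $\pi'$ of $\pi$ to $\{b(\gamma_0)\le k,\ b(\gamma_1)\le k\}$ is nonzero. Both endpoint marginals of $\pi'$ are at most $k\m$.

Put $\beta:=1/\max\{b,1\}$ and $s_\omega(t):=\int_0^t\beta(\gamma_r)\dd r$. Then $s_\omega(1)\le1$, and $s_\omega$ has an absolutely continuous inverse $t_\omega$ because $\beta>0$. Extend $t_\omega$ to $\R$ by the constants $0$ and $1$. It is jointly Borel in $\omega$ and its argument. If $p=\infty$, then $t'_\omega$ is bounded. If $p<\infty$, then
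\[
\iint_\R(t'_\omega)^p\dd s\dd\pi'=\iint_0^1\beta(\gamma_t)^{1-p}\dd t\dd\pi'\le\int_X(b+b^p)\dd\m<\infty.
\]
Hence, for $\pi'$-a.e.\ $\omega$ and all $r\in[0,1]$, the curve
\[
\zeta^{\omega,r}_t:=\gamma\bigl(t_\omega(2t-r)\bigr),\qquad t\in[0,1],
\]
belongs to $\FAC^p([0,1];X)$. It joins $\gamma_0$ to $\gamma_1$, and
\begin{equation}\label{eq:violate}
\int_{\zeta^{\omega,r}}G\le L\int_0^1G(\gamma_t)\dd t<f(\gamma_1)-f(\gamma_0).
\end{equation}
For every $t\in[0,1]$ and every Borel function $\varphi\ge0$, we have
\[
\iint_0^1\varphi(\zeta^{\omega,r}_t)\dd r\dd\pi'
\le\int\Bigl(\varphi(\gamma_0)+\varphi(\gamma_1)+\int_0^1(\varphi\beta)(\gamma_s)\dd s\Bigr)\dd\pi'
\le(2k+1)\int_X\varphi\dd\m,
\]
since $\beta b\le1$. So the normalized image of $\pi'\otimes\Leb^1|_{[0,1]}$ under $(\omega,r)\mapsto\zeta^{\omega,r}$ is a test plan. Then \eqref{eq:violate} contradicts $G\in\G_w(f)$.
\end{proof}

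\begin{theorem}[Weak upper and upper gradients coincide]\label{th:WS}
Assume that $q>1$, or that $\m[X]<\infty$, or that Assumption~\ref{ass:V} holds. Then $\G_w(f)=\G_C(f)=\G_S(f)$ for every $f\in L^\theta(X,\m)$.
\end{theorem}

\begin{proof}
Let $G\in\G_w(f)$. By Lemma~\ref{lm:control} and Proposition~\ref{pr:easy}, we have to find a control function. It suffices to find $h\in\Lq(\m)$ with
\begin{equation}\label{eq:infinite}
\int_Xh\dd\mu_\omega=\infty\quad\text{for all }\omega\in\Omega_{f,G}.
\end{equation}
Indeed, a curve with $f(\gamma_1)-f(\gamma_0)>\int_\gamma G$ is nonconstant. Parametrized with constant speed $L$, it gives an element $\omega\in\Omega_{f,G}$ with $\int h\dd\mu_\omega=h(\gamma_0)+h(\gamma_1)+L^{-1}\int_\gamma h$.

\smallskip
\textbf{Case 1:} $\m[X]<\infty$. Let $\psi$ be a weight adapted to $f,G$. Let $\Omega_k$ be the set of $\omega\in\Omega$ with
\[
\frac1k\le L\le k,\qquad\int\psi\dd\mu_\omega\le k,\qquad f(\gamma_1)-f(\gamma_0)\ge L\int_0^1G(\gamma_t)\dd t+\frac1k.
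\]
Every $\omega\in\Omega_{f,G}$ with $\int\psi\dd\mu_\omega<\infty$ lies in some $\Omega_k$. Moreover, $\Omega_k$ is compact. To see this, note that the endpoints lie in $K_k$, so every sequence in $\Omega_k$ has a subsequence converging in $\Omega$ by Lemmas~\ref{lm:limit} and \ref{lm:tight}. The inequalities pass to the limit because $f$ is continuous on $K_k$, $\psi$ is lower semi-continuous, and Lemma~\ref{lm:tight} applies to the truncations of $G$.

We now use duality on compact families, as in \cite{ADS,HKMM,Sa}. Let $\mathcal A:=\{a\in C_b(X)\mid a\ge0,\ \|a\|_{L^q}\le1\}$. If $\Omega_k\neq\emptyset$, the minimax theorem \cite{Si} gives
\[
\sup_{a\in\mathcal A}\ \min_{\omega\in\Omega_k}\int a\dd\mu_\omega
=\min_{\pi\in\Po(\Omega_k)}\ \sup_{a\in\mathcal A}\iint a\dd\mu_\omega\dd\pi.
\]
If this value were finite, then by the duality of Lebesgue spaces some $\pi$ would satisfy $\int\mu_\omega\dd\pi=b\m$ with $b\in L^p$. Lemma~\ref{lm:noplan} excludes this. Hence there are $a_{k,j}\ge0$ with $\|a_{k,j}\|_{L^q}\le2^{-k-j}$ and $\int a_{k,j}\dd\mu_\omega\ge1$ on $\Omega_k$. Then $h:=\psi+\sum_{k,j}a_{k,j}$ satisfies \eqref{eq:infinite}.

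\smallskip
\textbf{Case 2:} Assumption~\ref{ass:V} holds. Test plans for $\m':=\mathrm e^{-V^2}\m$ are test plans for $\m$. So Case 1 gives a control function $h'\in\Lq(\m')$. As $V$ is bounded along each curve on $[0,1]$, the function $\mathrm e^{-V^2/q}h'\in\Lq(\m)$ also satisfies \eqref{eq:control}.

\smallskip
\textbf{Case 3:} $q>1$. We use the following form of \cite[Theorem 5.1]{ADS}. Let $\m'$ be a finite Borel measure on a Polish space, and let $\Sigma$ be a Souslin set of finite nonnegative measures. Then either some $h'\in\Lq(\m')$ has $\int h'\dd\mu=\infty$ for all $\mu\in\Sigma$, or there is a probability measure $\pi'$ on $\Sigma$ with $\int\mu\dd\pi'(\mu)=b'\m'$ and $b'\in L^p(X,\m')$.

Choose a Borel function $\vartheta:X\to(0,1]$ such that $\m':=\vartheta^q\m$ is finite. Let $\Sigma$ be the image of $\Omega_{f,G}$ under the Borel map $\omega\mapsto\vartheta\mu_\omega$. In the second alternative, measurable selection lifts $\pi'$ to a probability measure $\pi$ on $\Omega_{f,G}$ (see \cite[Theorem 9.1.5]{Bo}). Then $\int\mu_\omega\dd\pi=\vartheta^{q-1}b'\m$, and $\vartheta^{q-1}b'\in L^p(X,\m)$ since $(q-1)p=q$. This contradicts Lemma~\ref{lm:noplan}. So the first alternative holds, and $h:=\vartheta h'\in\Lq(\m)$ satisfies \eqref{eq:infinite}.
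\end{proof}

Only Case 1 is needed for the main theorem of the next section.

\section{Relaxed gradients}

\subsection{The boundary condition}

Let $\mathscr C_\pm$ be the set of Borel functions $\chi:X\to[0,1]$ such that $\m[\{\chi>0\}]<\infty$ and $\pm(\chi(y)-\chi(x))\le d(x,y)$ for all $x,y$. These sets are stable under finite maxima. Since $\m$ is $\sigma$-finite, we can fix non-decreasing sequences $\chi^\pm_k\in\mathscr C_\pm$ such that
\[
R_\pm:=\sup_k\chi^\pm_k\quad\text{satisfies}\quad\chi\le R_\pm\ \ \text{$\m$-a.e.\ for every }\chi\in\mathscr C_\pm.
\]
The functions $R_\pm$ are unique up to null sets, and
\begin{equation}\label{eq:R}
R_+(y)\le R_+(x)+d(x,y),\qquad R_-(x)\le R_-(y)+d(x,y).
\end{equation}

\begin{remark}\label{rm:R}
One may think of $R_+$ as the distance from, and of $R_-$ as the distance to, the region where $\m$ is infinite. For $\chi\in\mathscr C_\pm$ we have $B^\mp_y(\chi(y))\subset\{\chi>0\}$. Hence
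\[
R_\pm(y)\le\sup\bigl\{r\in[0,1]\ \big|\ \m[B^\mp_y(r)]<\infty\bigr\}\quad\text{for every }y\in X.
\]
If $d$ is continuous, as on Finsler manifolds, then equality holds a.e. This is seen by testing with $[r-d(\cdot,y)]^+$ and $[r-d(y,\cdot)]^+$ for rational $r$ and for $y$ in a countable dense set.
\end{remark}

\begin{definition}[Vanishing at the boundary]\label{df:bdry}
We say that $f$ \emph{vanishes at the boundary} if the following hold.
\begin{enumerate}[(1)]
\item $f\le0$ $\m$-a.e.\ on $\{R_+=0\}$, and $f\ge0$ $\m$-a.e.\ on $\{R_-=0\}$.
\item For $\Mod_q$-a.e.\ unit speed curve $\gamma:(0,\ell)\to X$ with $0<\ell<\infty$,
\begin{align*}
\lim_{t\downarrow0}R_+(\gamma_t)=0\ &\Longrightarrow\ \eliminf_{t\downarrow0}f(\gamma_t)\le0,\\
\lim_{t\uparrow\ell}R_-(\gamma_t)=0\ &\Longrightarrow\ \elimsup_{t\uparrow\ell}f(\gamma_t)\ge0.
\end{align*}
\end{enumerate}
\end{definition}

The limits on the left exist by \eqref{eq:R}. Since $\Mod_q$-a.e.\ unit speed curve spends no time in a given null set, the definition does not depend on the representatives of $f$ and $R_\pm$.

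\begin{proposition}\label{pr:nec}
If $\G_*(f)\neq\emptyset$, then $f$ vanishes at the boundary.
\end{proposition}

\begin{proof}
Let $G\in\G_*(f)$. By Mazur's lemma there are Borel forward Lipschitz functions $u_i\in L^\theta$ with $u_i\to f$ a.e.\ and $|D^+u_i|\le G+a_i$, where $a_i\in\Lq(\m)$ and $\sum_i\|a_i\|_{L^q}<\infty$. Take $C_i>\FLip(u_i)$. For every $\varepsilon>0$, the function $\min\{1,[\pm u_i-\varepsilon]^+/C_i\}$ belongs to $\mathscr C_\pm$. So there is a Borel null set $N$ outside which
\[
u_i\to f\quad\text{and}\quad\min\bigl\{1,[\pm u_i]^+/C_i\bigr\}\le R_\pm\ \text{ for all }i.
\]
This proves (1).

Put $h:=G+\sum_ia_i+\infty\cdot\one_N$, and let $\gamma:(0,\ell)\to X$ be a unit speed curve with $\int_\gamma h<\infty$. Suppose $R_+(\gamma_s)\to0$ as $s\downarrow0$. Apply Lemma~\ref{lm:slope}(i) on $[s,t]$ and let $s\downarrow0$ with $\gamma_s\notin N$. This gives $u_i(\gamma_t)\le\int_0^t(G+a_i)(\gamma_s)\dd s$. Letting $i\to\infty$, we obtain $f(\gamma_t)\le\int_0^tG(\gamma_s)\dd s$ for a.e.\ $t$. In the same way, $R_-(\gamma_s)\to0$ as $s\uparrow\ell$ implies $-f(\gamma_t)\le\int_t^\ell G(\gamma_s)\dd s$ for a.e.\ $t$. This proves (2).
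\end{proof}

\subsection{Approximation by forward Lipschitz functions}

In this subsection, $f$ vanishes at the boundary and $G\in\G_w(f)$ is taken finite everywhere. We first measure the error with an auxiliary finite measure. The functions $R_\pm$ are always those of $\m$.

\begin{proposition}\label{pr:chain}
Suppose $|f|\le M$ with $M>0$. Let $\m'\le\m$ be a finite measure having the same null sets as $\m$. For every $\varepsilon>0$ there are $\delta>0$ and a Borel forward Lipschitz function $u:X\to[-M,M]$ such that
\[
\|u-f\|_{L^1(\m')}\le\varepsilon,\qquad\bigl\|[|D^+u|-G]^+\bigr\|_{L^q(\m')}\le\varepsilon,\qquad\pm u\le0\ \text{ a.e.\ on }\{R_\pm<\delta\}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We fix the weights. Test plans for $\m'$ are test plans for $\m$, so Theorem~\ref{th:WS} gives a control function $h\in\Lq(\m')$ for $(f,G)$. Since $\Lq(\m)\subset\Lq(\m')$, we can enlarge $h$ so that Definition~\ref{df:bdry}(1) holds at every point of $\{h<\infty\}$, and Definition~\ref{df:bdry}(2) holds whenever $\int_\gamma h<\infty$.

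We claim that, for curves with $\int_\gamma h<\infty$ defined on $(0,1]$ and $[0,1)$, respectively,
\begin{align}
h(\gamma_1)<\infty,\quad\liminf_{t\downarrow0}R_+(\gamma_t)=0\quad&\Longrightarrow\quad f(\gamma_1)\le\int_\gamma G,\label{eq:in}\\
h(\gamma_0)<\infty,\quad\liminf_{t\uparrow1}R_-(\gamma_t)=0\quad&\Longrightarrow\quad-f(\gamma_0)\le\int_\gamma G.\label{eq:out}
\end{align}
In \eqref{eq:in}, we have $R_+(\gamma_t)\le\int_0^t|\gamma'_+|$ by \eqref{eq:R}. If $\gamma$ is constant, then $R_+(\gamma_1)=0$ and so $f(\gamma_1)\le0$. Otherwise, its arclength parametrization $\tilde\gamma:(0,\ell]\to X$ satisfies $R_+(\tilde\gamma_s)\le s$. Thus there are $s_i\downarrow0$ with $h(\tilde\gamma_{s_i})<\infty$ and $\limsup_if(\tilde\gamma_{s_i})\le0$. Applying \eqref{eq:control} on $[s_i,\ell]$ gives \eqref{eq:in}. The proof of \eqref{eq:out} is the same, starting from $R_-(\gamma_t)\le\int_t^1|\gamma'_+|$.

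Let $\psi\in\Lq(\m')$ be a weight adapted to $f,G,h,R_+,R_-$. Choose one of its compact sets $E=K_{j_0}$, and $\kappa\in(0,1)$, such that
\begin{equation}\label{eq:choice}
2M\m'[X\setminus E]+2\kappa\m'[X]\le\varepsilon,\qquad\kappa\|h+\psi\|_{L^q(\m')}\le\varepsilon.
\end{equation}
Set $g:=G+\kappa(h+\psi)$ and $g_n:=\min\{g,n\}$. Following \cite{EB}, define
\[
D_n(x,y):=\inf\sum_{i=1}^Ng_n(x_{i-1})\,d(x_{i-1},x_i),
\]
where the infimum is over all chains $x=x_0,\dots,x_N=y$ with $N\ge0$ and $0<d(x_{i-1},x_i)\le1/n$.

\smallskip
\textbf{Step 2.} We show that, for all large $n$,
\begin{align}
f(y)-f(x)&\le D_n(x,y)+\kappa&&\text{if }x,y\in E,\label{eq:c1}\\
f(y)&\le D_n(x,y)+\kappa&&\text{if }R_+(x)<1/n,\ y\in E,\label{eq:c2}\\
-f(x)&\le D_n(x,y)+\kappa&&\text{if }x\in E,\ R_-(y)<1/n.\label{eq:c3}
\end{align}
Suppose that one of these fails for infinitely many $n$, at points $x^n,y^n$. Denote its left-hand side by $A_n$. Choose a chain from $x^n$ to $y^n$ of cost $c_n\le A_n-\kappa\le2M$. Its length $L_n:=\sum_id(x_{i-1},x_i)$ is at most $c_n/\kappa$. Pass to a subsequence along which $L_n\to L$ and those endpoints that are required to lie in $E$ converge, to $x$ or $y$. Then $A_n\to A\ge\kappa$, where $A$ is $f(y)-f(x)$, $f(y)$ or $-f(x)$, respectively.

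If $L=0$, then in the three cases $d(x,y)=0$, $R_+(y)=0$ or $R_-(x)=0$. Here we used the lower semi-continuity of $d$, \eqref{eq:R} and the continuity of $R_\pm$ on $E$. As $h$ is finite on $E$, each case gives $A\le0$. Hence $L>0$.

Put $t_i:=L_n^{-1}\sum_{k\le i}d(x_{k-1},x_k)$. Define $\sigma_n:=x_{i-1}$ on $[t_{i-1},t_i)$ and $\sigma_n(1):=y^n$. Then \eqref{eq:almost} holds with $\delta_n=1/n$, and
\[
c_n=L_n\int_0^1g_n(\sigma_n)\dd t\ge\kappa L_n\int_0^1\min\{\psi(\sigma_n),n\}\dd t.
\]
Along a further subsequence, Lemmas~\ref{lm:limit} and \ref{lm:tight} give a limit curve $\gamma$ with $|\gamma'_+|\le L$. It has $\gamma_0=x$ and $\gamma_1=y$ whenever these points were defined. For fixed $k$, Lemma~\ref{lm:tight} applies to $g_k$ and yields
\[
\int_\gamma g_k\le L\int_0^1g_k(\gamma_t)\dd t=\lim_nL_n\int_0^1g_k(\sigma_n)\dd t\le A-\kappa.
\]
Letting $k\to\infty$, we find
\begin{equation}\label{eq:contra}
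\int_\gamma h<\infty,\qquad\int_\gamma G\le A-\kappa.
\end{equation}

In the case of \eqref{eq:c1}, this contradicts \eqref{eq:control}. In the case of \eqref{eq:c2}, we have $R_+(\sigma_n(t))\le L_nt+2/n$. Lemma~\ref{lm:tight} with $\Phi(t,z)=[R_+(z)-Lt]^+$ then gives $R_+(\gamma_t)\le Lt$ for a.e.\ $t$, so \eqref{eq:contra} contradicts \eqref{eq:in}. In the case of \eqref{eq:c3}, we likewise obtain $R_-(\gamma_t)\le L(1-t)$ for a.e.\ $t$, and \eqref{eq:contra} contradicts \eqref{eq:out}.

\smallskip
\textbf{Step 3.} Fix $n$ for which \eqref{eq:c1}--\eqref{eq:c3} hold, and set
\[
v(y):=\min\Bigl\{M,\ \inf_{x\in E}\bigl(f(x)+D_n(x,y)\bigr),\ \inf_{R_+(x)<1/n}D_n(x,y)\Bigr\}\in[-M,M].
\]
By Step 2 and $D_n(y,y)=0$,
\begin{equation}\label{eq:v}
f-\kappa\le v\le f\ \text{ on }E,\qquad v\le0\ \text{ on }\{R_+<1/n\},\qquad v\ge-\kappa\ \text{ on }\{R_-<1/n\}.
\end{equation}
Adding one step to a chain shows that $v(y)-v(x)\le g_n(x)d(x,y)$ if $d(x,y)\le1/n$. Since $|v|\le M$, it follows that for all $x,y\in X$,
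\[
v(y)-v(x)\le c(x,y):=g_n(x)d(x,y)+4Mn\Bigl[d(x,y)-\frac1{2n}\Bigr]^+.
\]

It remains to replace $v$ by a Borel function. The sets $\{v<a\}$ are Souslin, so $v$ is $\m'$-measurable. Take compact sets $C_k$, covering almost all of $X$, on which $v$ and $g_n$ are continuous. Put
\[
\bar v(y):=\min\Bigl\{M,\ \inf_k\ \min_{x\in C_k}\bigl(v(x)+c(x,y)\bigr)\Bigr\}.
\]
Each inner minimum is lower semi-continuous in $y$, so $\bar v$ is Borel. It is forward Lipschitz because $c(x,y')\le c(x,y)+(1+4M)n\,d(y,y')$. For $x\in\bigcup_kC_k$ we have $\bar v(x)=v(x)$ and $\bar v(y)-\bar v(x)\le c(x,y)$ for all $y$, and hence $|D^+\bar v|(x)\le g(x)$.

By \eqref{eq:choice}, \eqref{eq:v} and Lemma~\ref{lm:slope}(iii), $u:=T_\kappa(\bar v)$ and $\delta:=1/n$ have the required properties.
\end{proof}

To return to $\m$, we apply Proposition~\ref{pr:chain} twice. The first application produces a barrier that vanishes outside a set of finite measure. The second one approximates $f$ on that set.

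\begin{proposition}\label{pr:approx}
There are bounded Borel forward Lipschitz functions $u_i$ with $\m[\{u_i\ne0\}]<\infty$ such that $u_i\to f$ in $L^\theta(X,\m)$ and $[|D^+u_i|-G]^+\to0$ in $L^q(X,\m)$.
\end{proposition}

\begin{proof}
The truncations of $T_{1/i}(f)$ at $\pm i$ converge to $f$ in $L^\theta$. They vanish at the boundary and have $G$ as a weak forward upper gradient. So we may assume that $|f|\le M$ and that $A:=\{f\ne0\}$ has finite measure. Our approximations will be bounded by $M$, so convergence in $L^1$ suffices.

Fix a Borel function $\vartheta:X\to(0,1]$ in $L^1(X,\m)$. For a Borel set $B$ of finite measure, put $\m_B:=(\one_B+\vartheta\one_{X\setminus B})\m$. Let $\varepsilon>0$.

\smallskip
\textbf{Step 1.} Take $u$ and $\delta$ from Proposition~\ref{pr:chain} for $\m_A$ and $\varepsilon$, and let $\lambda:=2M/\delta$. The sets
\[
N_k:=A\cap\bigl(\{u>0,\ \lambda\chi^+_k\le M\}\cup\{u<0,\ \lambda\chi^-_k\le M\}\bigr)
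\]
decrease to a null set, because $R_\pm\ge\delta$ a.e.\ on $\{\pm u>0\}$. Fix $k$ with $2M\m[N_k]+\lambda\m[N_k]^{1/q}\le\varepsilon$, and define
\[
v:=\max\bigl\{-\lambda\chi^-_k,\ \min\{u,\lambda\chi^+_k\}\bigr\},\qquad B:=A\cup\{\chi^+_k>0\}\cup\{\chi^-_k>0\}.
\]
Then $v$ is forward Lipschitz, $|v|\le M$, $\m[B]<\infty$, $v=0$ outside $B$, and $v=u$ on $A\setminus N_k$. At points of $A\setminus N_k$ with $v\ne0$, the value of $v$ differs from both $\lambda\chi_k^+$ and $-\lambda\chi_k^-$. Thus Lemma~\ref{lm:slope}(ii) gives
\begin{equation}\label{eq:Dv}
[|D^+v|-G]^+\le[|D^+u|-G]^++\lambda\one_{N_k}\quad\text{on }A\cap\{v\ne0\}.
\end{equation}

\textbf{Step 2.} Choose $\kappa>0$ with $\kappa\m[A]\le\varepsilon$. Then choose $\varepsilon'\in(0,\varepsilon)$ with $\FLip(v)(\varepsilon'/\kappa)^{1/q}\le\varepsilon$. Let $w$ be given by Proposition~\ref{pr:chain} for $\m_B$ and $\varepsilon'$. Let $z_0$ be the pointwise median of $0$, $v$ and $w$, and put $z:=T_\kappa(z_0)$. This function is Borel and forward Lipschitz.

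Since $|z_0|\le\min\{|v|,|w|\}$, both $z$ and $|D^+z|$ vanish wherever $v=0$ or $|w|<\kappa$. Everywhere, $|D^+z|\le\max\{|D^+v|,|D^+w|\}$. The set $N':=(B\setminus A)\cap\{|w|\ge\kappa\}$ has $\m[N']\le\varepsilon'/\kappa$. Together with \eqref{eq:Dv}, this yields
\[
[|D^+z|-G]^+\le\one_B[|D^+w|-G]^++\one_A[|D^+u|-G]^++\lambda\one_{N_k}+\FLip(v)\one_{N'}.
\]
The right-hand side has $L^q(X,\m)$-norm at most $4\varepsilon$.

The median is $1$-Lipschitz in each variable, and the median of $0,f,f$ is $f$. Using this on $A$, and $|z|\le|w|$ on $B\setminus A$, we obtain
\[
|z-f|\le\one_B|w-f|+\one_A|u-f|+2M\one_{N_k}+\kappa\one_A.
\]
Hence $\|z-f\|_{L^1(\m)}\le4\varepsilon$. As $\varepsilon$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Identification of relaxed and weak upper gradients}

\begin{theorem}[Main theorem]\label{th:main}
Let $(X,\tau,d)$ be an asymmetric extended Polish space, $\m$ be a $\sigma$-finite Borel measure, and $q,\theta\in[1,\infty)$. For $f\in L^\theta(X,\m)$, the following are equivalent.
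\begin{enumerate}[{\rm(I)}]
\item $f$ has a relaxed ascending $q$-gradient.
\item $f$ has a weak forward upper gradient in $L^q(X,\m)$ and vanishes at the boundary.
\end{enumerate}
In this case $\G_w(f)=\G_*(f)=\G_C(f)=\G_S(f)$, and \eqref{eq:four} holds. Moreover, there are bounded Borel forward Lipschitz functions $u_i$ such that
\[
u_i\to f\ \text{ in }L^\theta(X,\m),\qquad|D^+u_i|\to|D^+f|_{w,q}\ \text{ in }L^q(X,\m).
\]
\end{theorem}

\begin{proof}
Propositions~\ref{pr:easy} and \ref{pr:nec} show that (I) implies (II).

Assume (II), let $G\in\G_w(f)$, and take $u_i$ from Proposition~\ref{pr:approx}. Put $G_i:=\min\{|D^+u_i|,G\}$, so that $|D^+u_i|-G_i\to0$ in $L^q$. The order interval $[0,G]$ is weakly compact in $L^q$; for $q=1$ this follows from the Dunford--Pettis theorem. So a subsequence of $(G_i)$ converges weakly to some $\widetilde G\le G$, and both $\widetilde G$ and $G$ belong to $\G_*(f)$. By Proposition~\ref{pr:easy}, the four classes coincide and have a least element.

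If $G$ is that element, then $\widetilde G=G$. Along the subsequence,
\[
\int_X(G-G_i)^q\dd\m\le\int_XG^{q-1}(G-G_i)\dd\m\to0,
\]
which proves the last assertion.
\end{proof}

\begin{corollary}\label{cr:void}
Suppose that one of the following conditions holds.
\begin{enumerate}[{\rm(a)}]
\item There is $r>0$ such that $\m[B^+_K(r)\cup B^-_K(r)]<\infty$ for all compact sets $K$.
\item Every backward Cauchy sequence converges in $\tau$, and for each compact set $K$ there is $r=r(K)>0$ such that $\m[B^+_K(r)\cup B^-_K(r)]<\infty$.
\end{enumerate}
Then every function vanishes at the boundary. Hence $\G_w(f)=\G_*(f)=\G_C(f)=\G_S(f)$ for all $q,\theta\in[1,\infty)$ and $f\in L^\theta(X,\m)$.
\end{corollary}

Condition (a) holds if $\m[X]<\infty$. It also holds if the reversibility is finite and Assumption~\ref{ass:V} is satisfied, since $V$ is then bounded on $B^\pm_K(r)$. Thus it covers both cases of (H2).

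\begin{proof}
We may assume $r\le1$. For compact $K$, the functions $[r-d(\cdot,K)]^+$ and $[r-d(K,\cdot)]^+$ are upper semi-continuous and belong to $\mathscr C_+$ and $\mathscr C_-$, respectively. Hence $R:=\min\{R_+,R_-\}\ge r$ a.e.\ on $K$. In case (a), inner regularity gives $R\ge r$ a.e.\ in $X$, and Definition~\ref{df:bdry} imposes no condition.

In case (b), we claim that every $x\in X$ has a neighborhood on which $R$ has a positive essential infimum. Otherwise there are compact sets $C_j\subset\{R<1/j\}$ of positive measure shrinking to $x$. The compact set $K=\{x\}\cup\bigcup_jC_j$ then contradicts the bound above. By the Lindel\"of property, there is a Borel null set $N$ such that $\liminf_iR(x_i)>0$ whenever $x_i\notin N$ and $(x_i)$ converges in $X$. In particular $R>0$ a.e.

Let $\gamma:(0,\ell)\to X$ be a unit speed curve that spends no time in $N$. If $t_i\downarrow0$ or $t_i\uparrow\ell$, then $(\gamma_{t_i})$ is backward or forward Cauchy, so it converges. Choosing $\gamma_{t_i}\notin N$, we see that neither limit in Definition~\ref{df:bdry}(2) is zero.
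\end{proof}

For $q>1$ and $f\in L^2(X,\m)$, let $\mathsf{Ch}^+_{w,q}(f):=\frac1q\int|D^+f|^q_{w,q}\dd\m$, with the value $\infty$ if $\G_w(f)=\emptyset$. The $q$-heat flow of \cite{KOZ} is the $L^2$-gradient flow of this energy.

\begin{corollary}
Let $q\in(1,\infty)$. Let $\mathsf E$ be the lower semi-continuous envelope in $L^2(X,\m)$ of the functional $u\mapsto\frac1q\int|D^+u|^q\dd\m$ defined on Borel forward Lipschitz functions. Then $\mathsf E(f)=\mathsf{Ch}^+_{w,q}(f)$ if $f$ vanishes at the boundary, and $\mathsf E(f)=\infty$ otherwise. In particular, under either condition of Corollary~\ref{cr:void} the two energies, and hence their gradient flows, coincide.
\end{corollary}

\begin{proof}
If $\mathsf E(f)<\infty$, then weak compactness in $L^q$ gives $G\in\G_*(f)$ with $\|G\|^q_{L^q}\le q\mathsf E(f)$, where $\theta=2$. The claim now follows from Theorem~\ref{th:main}.
\end{proof}

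\section{Sharpness of the results}

In this section $\theta=q$.

\subsection{Finsler manifolds}

We refer to \cite{BCS} for Finsler geometry. The next theorem applies in particular to the Funk ball, which is forward but not backward complete.

\begin{theorem}\label{th:Finsler}
Let $(\X,F)$ be a connected forward complete Finsler manifold of dimension $n\ge2$, and let $q\in[1,\infty)$.
\begin{enumerate}[{\rm(i)}]
\item If $\X$ is backward complete, then $\G_*(f)=\G_w(f)$ for every smooth positive measure $\m$ and every $f\in L^q(\X,\m)$.
\item Otherwise, there are a smooth positive measure $\m$ satisfying Assumption~\ref{ass:V} and a smooth function $f\in L^q(\X,\m)$ such that $F^*(\pm\mathrm df)\in L^q(\X,\m)$ and $\G_*(f)=\emptyset\ne\G_w(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Corollary~\ref{cr:void}(a) and the Hopf--Rinow theorem. We prove (ii). Write $d=d_F$ and $\tilde d(x,y):=\max\{d(x,y),d(y,x)\}$.

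\smallskip
\textbf{Step 1.} We construct a tube of finite length that comes in from infinity. Fix $o\in\X$, and let $\ell$ be the supremum of the radii $r$ for which $B^-_o(r)$ is relatively compact. Then $0<\ell<\infty$, since $\X$ is not backward complete. There are points $x_j$ leaving every compact set with $d(x_j,o)\to\ell$. A subsequence of the minimal geodesics from $x_j$ to $o$ converges to a unit speed minimal geodesic $\gamma:(0,\ell]\to\X$ with $\gamma_\ell=o$ and $\limsup_jd(x_j,\gamma_t)\le t$. An accumulation point of $\gamma_t$ as $t\downarrow0$ would be the limit of $(x_j)$. So $\gamma_t$ leaves every compact set as $t\downarrow0$.

Let $\Psi$ be a diffeomorphism from a neighborhood of $(0,\ell)\times\{0\}$ in $(0,\ell)\times\R^{n-1}$ onto a tubular neighborhood of $\gamma((0,\ell))$, with $\Psi(t,0)=\gamma_t$. Choose a positive, continuous, non-decreasing function $\beta$ on $(0,\ell/2]$ such that, for $|z|,|w|\le\beta(t)$, the point $\Psi(t,z)$ is defined and
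\[
\tilde d\bigl(\Psi(t,z),\gamma_t\bigr)\le t,\qquad F\bigl(\mathrm d\Psi_{(t,z)}(1,w)\bigr)\le2.
\]
Take a smooth function $\rho$ with $\rho(0+)=0$ and $0<\rho'\le\beta/(1+\ell)$. Then $0<\rho<\beta$. Define $\Phi(t,z):=\Psi(t,\rho(t)z)$ for $0<t\le\ell/2$ and $|z|\le1$. We have $F(\partial_t\Phi)\le2$, and the image $T$ of $\Phi$ is closed in $\X$.

\smallskip
\textbf{Step 2.} We place infinite mass next to the end of the tube. Take $t_j\downarrow0$ and points $\Psi(t_j,z_j)\notin T$ with $\rho(t_j)<|z_j|<\beta(t_j)$; this uses $n\ge2$. Around them choose disjoint closed coordinate balls $B_j\subset\X\setminus T$ on which $\tilde d(\cdot,\gamma_{t_j})\le2t_j$. The family $(B_j)$ is locally finite. By forward completeness we may pass to a subsequence with $d(o,B_j)\ge j$.

Let $f:\X\to[0,1]$ be smooth, with $f=1$ on $T$ and $f=0$ on $\bigcup_jB_j$. Let $\m$ be the sum of the following smooth measures:
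\begin{itemize}
\item a positive measure for which $1+F^*(\mathrm df)^q+F^*(-\mathrm df)^q$ is integrable;
\item the finite measure $\Phi_\sharp(\varphi\Leb^n)$, where $0\le\varphi\le1$ is smooth, equals $1$ for $t\le\ell/4$, $|z|\le1/2$, and vanishes for $t\ge\ell/3$ or $|z|\ge2/3$;
\item a probability measure supported in $B_j$, for each $j$.
\end{itemize}
Assumption~\ref{ass:V} holds with $V=C+d(o,\cdot)$ for large $C$. Since $\mathrm df=0$ on $T$ and on each $B_j$, the functions $f$ and $F^*(\pm\mathrm df)$ are in $L^q(\X,\m)$. In particular $F^*(\mathrm df)\in\G_w(f)$.

The backward ball of radius $3t$ about $\Phi(t,z)$ contains $B_j$ for all large $j$. Hence $R_+(\Phi(t,z))\le3t$ by Remark~\ref{rm:R}, whereas $f(\Phi(t,z))=1$. By Fubini's theorem, every $h\in\Lq(\m)$ has finite integral along $\Phi(\cdot,z)|_{(0,\ell/4)}$ for a.e.\ $z$ with $|z|\le1/2$. So this family of curves is not $\Mod_q$-negligible, and $f$ does not vanish at the boundary. Proposition~\ref{pr:nec} gives $\G_*(f)=\emptyset$.
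\end{proof}

\subsection{The case $q=1$}

The duality between modulus and plans is known to fail for $q=1$ for general families of measures (see Honzlov\'a Exnerov\'a--Kalenda--Mal\'y--Martio \cite{HKMM}). The next example shows that Theorem~\ref{th:WS} itself needs a condition on $\m$ when $q=1$, even for symmetric distances.

\begin{example}\label{ex:q=1}
Start from $[-1,1]$. For $n,k\ge1$, attach an edge $E_{n,k}$ of length $2^{-n}$ joining $2^{1-n}$ to $2^{-n}+2^{-n-k}$. With its length metric, the resulting graph $X$ is complete and separable. Let $\m$ be the length measure on $[-1,0]$ and on each $E_{n,k}$, and $2^{-n}$ times the length measure on $[2^{-n},2^{1-n}]$. We claim that $f:=\one_{[-1,0]}$ satisfies $0\in\G_w(f)$ and $\G_S(f)=\emptyset$ for $q=1$.

Suppose $0\notin\G_w(f)$. Then there are a test plan $\eta$, constants $L,n_0$, and a set of $L$-Lipschitz curves of $\eta$-measure $c>0$, each of which passes through $2^{-n}$ for all $n\ge n_0$. Fix $n>n_0$. The image of such a curve contains a simple arc from $2^{1-n}$ to $2^{-n}$. This arc uses at most one edge $E_{n,k}$, so it contains $[2^{-n},2^{-n}+\rho]$ for some $\rho>0$. For small $\rho$, curves of total measure at least $c/2$ cover this interval, and each spends time at least $\rho/L$ in it. The bound $(e_t)_\sharp\eta\le C\m$ then gives $c\rho/(2L)\le C2^{-n}\rho$. This is false for large $n$.

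Next suppose that $G\in\G_S(f)$, with a control function $h\ge G$. Since $h$ is integrable, for each $n$ there is $k$ such that the integral of $h$ along $E_{n,k}\cup[2^{-n},2^{-n}+2^{-n-k}]$ is at most $2^{-n}$. These arcs, followed by $[-1,0]$, form a curve from $1$ to $-1$ along which $h$ is integrable. The function $f$ jumps from $0$ to $1$ along it. This contradicts \eqref{eq:control} on short subarcs containing the jump.
\end{example}

\subsection{Two-sided gradients}

In \cite{KOZ}, the gradient $|Df|_{*,q}$ is defined by relaxing the slopes
\[
|Du|(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}
\]
of functions $u$ such that both $u$ and $-u$ are forward Lipschitz. It is stated in \cite[Corollary 4.28]{KOZ} that $|Df|_{*,q}=\max\{|D^+f|_{*,q},|D^+(-f)|_{*,q}\}$. The following example satisfies (H1)--(H3) and shows that this can fail. So Theorem~\ref{th:main} has no direct two-sided analogue.

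\begin{example}\label{ex:two}
On $\R^2$, let $d(x,y):=\|y-x\|+\frac35(y_2-x_2)$. Let $\m$ be the length measure on $[0,1]\times\{0\}$, and let $f(x):=x_1$. The functions $\pm x_1+\frac35x_2$ agree with $\pm f$ $\m$-a.e.\ and have ascending slope at most $1$. Hence $|D^+(\pm f)|_{*,q}\le1$.

Let $u$ be Lipschitz, and let $g_r(t)$ be the supremum of $|u(y)-u(t,0)|/d((t,0),y)$ over $0<d((t,0),y)<r$. For $0<s<r$, the distances from $(t,0)$ and from $(t+s,0)$ to $(t+s/2,-3s/8)$ both equal $2s/5$. Therefore
\[
\frac{|u(t+s,0)-u(t,0)|}{s}\le\frac25\bigl(g_r(t)+g_r(t+s)\bigr).
\]
Let $s\downarrow0$, using the continuity of translations in $L^1_{\mathrm{loc}}$, and then $r\downarrow0$. We obtain $|\partial_1u|\le\frac45|Du|$ $\m$-a.e. If $u_i\to f$ in $L^q(\R^2,\m)$, then $\partial_1u_i(\cdot,0)\to1$ as distributions on $(0,1)$. So every weak limit of $|Du_i|$ is at least $5/4$, and
\[
|Df|_{*,q}\ge\frac54>1\ge\max\bigl\{|D^+f|_{*,q},|D^+(-f)|_{*,q}\bigr\}\quad\text{$\m$-a.e.}
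\]
\end{example}

\begin{thebibliography}{99}

\bibitem{ADS} L.~Ambrosio, S.~Di Marino and G.~Savar\'e, \emph{On the duality between $p$-modulus and probability measures}, J. Eur. Math. Soc. \textbf{17} (2015), 1817--1853.

\bibitem{AGS4} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013), 969--996.

\bibitem{AGS2} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. \textbf{195} (2014), 289--391.

\bibitem{AILP} L.~Ambrosio, T.~Ikonen, D.~Lu\v ci\'c and E.~Pasqualetto, \emph{Metric Sobolev spaces I: equivalence of definitions}, arXiv:2404.11190.

\bibitem{BCS} D.~Bao, S.-S.~Chern and Z.~Shen, \emph{An introduction to Riemann--Finsler geometry}, Springer, 2000.

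\bibitem{B+} T.~Beran, M.~Braun, M.~Calisti, N.~Gigli, R.~J.~McCann, A.~Ohanyan, F.~Rott and C.~S\"amann, \emph{A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes}, arXiv:2408.15968.

\bibitem{Bo} V.~I.~Bogachev, \emph{Measure theory}, Vol.~II, Springer, 2007.

\bibitem{BGMV} M.~Braun, N.~Gigli, R.~McCann and S.~Vincini, \emph{Causal Sobolev spaces and gradient flows}, arXiv:2610.21775.

\bibitem{Ch} J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{EB} S.~Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~60.

\bibitem{Fu} B.~Fuglede, \emph{Extremal length and functional completion}, Acta Math. \textbf{98} (1957), 171--219.

\bibitem{HKMM} V.~Honzlov\'a Exnerov\'a, O.~F.~K.~Kalenda, J.~Mal\'y and O.~Martio, \emph{Plans on measures and AM-modulus}, arXiv:1904.04527.

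\bibitem{KOZ} A.~Krist\'aly, S.~Ohta and W.~Zhao, \emph{Analysis on asymmetric metric measure spaces: $q$-heat flow, $q$-Laplacian and Sobolev spaces}, arXiv:2509.03268.

\bibitem{Li} S.~Lisini, \emph{Absolutely continuous curves in extended Wasserstein--Orlicz spaces}, ESAIM Control Optim. Calc. Var. \textbf{22} (2016), 670--687.

\bibitem{RMS} R.~Rossi, A.~Mielke and G.~Savar\'e, \emph{A metric approach to a class of doubly nonlinear evolution equations and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 97--169.

\bibitem{Sa} G.~Savar\'e, \emph{Sobolev spaces in extended metric-measure spaces}, in: New trends on analysis and geometry in metric spaces, Lecture Notes in Math. \textbf{2296}, Springer, 2022, 117--276.

\bibitem{Sh} N.~Shanmugalingam, \emph{Newtonian spaces: an extension of Sobolev spaces to metric measure spaces}, Rev. Mat. Iberoam. \textbf{16} (2000), 243--279.

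\bibitem{Si} M.~Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{Vi} C.~Villani, \emph{Optimal transport. Old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
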